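\documentclass[headings=small,paper=a4]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}
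\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\large Character Expansions and Principal Congruence Invariants\\ for PGSp(4) and SO(2n+1)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local character expansion of a representation counts its invariants under deep principal congruence subgroups. For tempered representations of split $\SO(2n+1)$ over a finite extension of $\mathbb{Q}_p$, we express the subregular coefficients of this expansion by Artin conductors and root numbers of twists of the Langlands parameter. For $\PGSp(4)$ we obtain the complete expansion, and the dimension of invariants at all sufficiently deep levels for every irreducible representation. Depth and residue characteristic are arbitrary.
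\end{abstract}

\section{Introduction}
Let $F/\mathbb{Q}_p$ be a finite extension with integers $\fo$, uniformizer $\varpi$ and residue field of order $q$. Let $G=\SO(2n+1,F)$ be split with $n\geq2$. Denote by $K$ the $\fo$-points of its Chevalley model and by $K(m)\subseteq K$ the principal congruence subgroup of level $\varpi^m$. Near the identity, the character of a representation $\pi$ of finite length has the \emph{local character expansion} of Howe and Harish-Chandra
\begin{equation}\label{eq:LCE}
\Theta_\pi(\exp X)=\sum_{\cO}c_\cO(\pi)\,\widehat{\mu}_\cO(X),
\end{equation}
a sum over the nilpotent orbits. The coefficients $c_\cO(\pi)$ determine the restriction of $\pi$ to every small compact open subgroup, and in particular $\dim\pi^{K(m)}$ for large $m$.

For $n=2$ we have $G=\PGSp(4,F)$, and these dimensions count the Siegel modular forms of principal level inside an automorphic representation. R\"osner \cite{Roesner} described the $K(1)$-invariants of the non-cuspidal representations of $\GSp(4,F)$, which is the case of squarefree level and depth zero. For $m>1$ there is no comparable character table of $K/K(m)$ to work with. We compute the coefficients from the Langlands parameter instead, without using any construction of the representation.

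\subsection{Main result}
The group $G$ has one regular nilpotent orbit, and one subregular orbit $\cO_E$ for each quadratic \'etale algebra $E/F$. Let $B$ be a Borel subgroup and $P$ a parabolic subgroup with Levi quotient $\GL(1)^{n-1}\times\SO(3)$. We normalize the measures so that the expansions of $\Ind_B^G1$ and $\Ind_P^G1$ are $\widehat\mu_\reg$ and $\sum_E\widehat\mu_E$. For irreducible $\pi$, the coefficient $c_\reg(\pi)$ is then $1$ if $\pi$ is generic and $0$ otherwise \cite{Rodier,MW,Varma}.

Let $\pi$ be irreducible and tempered, with parameter $\phi:W_F\times\SL(2,\CC)\to\Sp(2n,\CC)$. Inside its $L$-packet, $\pi$ is labelled by a sign $\eta_\pi(\phi_i)$ for each irreducible symplectic constituent $\phi_i$ of $\phi$; all signs are $+1$ exactly for the generic member \cite{Arthur,GGP}. For a character $\chi$ of $F^\times$ put
\[
\delta(\chi)=2n\,a(\chi)-a(\phi\otimes\chi),
\]
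where $a$ is the exponent of the Artin conductor. This depends only on $\chi|_{\fo^\times}$ and vanishes for highly ramified $\chi$. For a quadratic field extension $E$ with quadratic character $\xi_E$, and a character $\Lambda$ of $E^\times/F^\times$, put
\[
\varepsilon_\Lambda(\phi_i)=\varepsilon\bigl(\tfrac12,\phi_i\otimes\Ind_{W_E}^{W_F}\Lambda\bigr)\,\xi_E(-1)^{\dim(\phi_i)/2}\in\{\pm1\}.
\]
Finally, let $t(y)$ be the element of a split maximal torus with eigenvalues $y,1,\dots,1,y^{-1}$, and let $D$ be the absolute value of the Weyl discriminant.

\begin{theorem}\label{thm:sub}
Let $\pi$ be irreducible and tempered. Sums over $\chi$ run over the characters of $\fo^\times$.

i) For the split algebra,
\[
c_{F\times F}(\pi)=\begin{cases}\sum_\chi\delta(\chi)&\pi\text{ generic},\\0&\text{otherwise}.\end{cases}
\]

ii) For a field $E$ the following sets are finite, and\footnote{For non-generic $\pi$ the subregular coefficients are leading terms, and the formula follows from \cite{MW,Varma,W12}. Jiang, Liu and Zhang conjecture in general that root numbers locate the leading terms \cite{JLZ}, see also \cite{JLLMZ}. The new case here is the generic one, where the subregular terms are not leading.}
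\[
c_E(\pi)=\begin{cases}-\#\{\Lambda\mid\varepsilon_\Lambda\neq\eta_\pi\}&\pi\text{ generic},\\ \phantom{-}\#\{\Lambda\mid\varepsilon_\Lambda=\eta_\pi\}&\text{otherwise}.\end{cases}
\]

iii) Let $\pi$ be generic and $1\neq y\in\fo^\times$. As $x$ tends to $t(y)$ through regular elements of the split torus,\footnote{The counterpart for anisotropic $\SO(2)$, with root numbers in place of conductors, is contained in Waldspurger's multiplicity formula \cite{W10,W12}. That formula involves elliptic elements only.}
\[
D(x)^{1/2}\,\Theta_\pi(x)\longrightarrow 2^{n-1}(n-1)!\,\Bigl(2n+|1-y|\sum_\chi\delta(\chi)\chi(y)\Bigr).
\]
\end{theorem}

The proof is in Section~\ref{sec:sub}. To state the consequence for invariants, let $\Delta_E$ be the discriminant of $E$ and set
\begin{equation}\label{eq:rho}
\rho_E=\frac{1}{2(q^2+q+1)}\cdot\begin{cases}q^2+q+1&E\text{ split},\\q^2-q+1&E\text{ unramified field},\\q^2|\Delta_E|&E\text{ ramified},\end{cases}
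\qquad b(\pi)=\sum_E\rho_E\,c_E(\pi).
\end{equation}
The numbers of $K(m)$-orbits on $B\backslash G$ and on $P\backslash G$ are
\[
B_m=q^{(m-1)n^2}\prod_{i=1}^n\frac{q^{2i}-1}{q-1},\qquad P_m=\frac{B_m}{(q+1)q^{m-1}}.
\]

\begin{corollary}\label{cor}
As $m\to\infty$, we have $\dim\pi^{K(m)}=c_\reg(\pi)B_m+b(\pi)P_m+O(q^{m(n^2-2)})$, where $b(\pi)$ is given by Theorem~\ref{thm:sub} and \eqref{eq:rho}.
\end{corollary}
\begin{proof}
Integrate \eqref{eq:LCE} over $K(m)$. An orbit $\cO$ contributes $O(q^{m\dim\cO/2})$. The regular orbit contributes $c_\reg(\pi)B_m$, and $\cO_E$ contributes $c_E(\pi)\rho_EP_m$ by Lemma~\ref{lem:vol}.
\end{proof}

For $n=2$ only the minimal orbit and the zero orbit remain. Put $M_m=(q^2+1)q^{2m-2}$. We normalize $\widehat\mu_{\min}$ to have mean value $M_m$ on $\log K(m)$, and set $\widehat\mu_0=1$. For a discrete series representation $\tau$ of $\GL(2,F)$, let $d(\tau)$ be the dimension of its Jacquet--Langlands transfer. Local factors are taken with respect to an additive character $\psi$ of conductor $\fo$.

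\begin{theorem}\label{thm:GSp4}
Let $\pi$ be an irreducible representation of $\PGSp(4,F)$. For all sufficiently large $m$,
\begin{equation}\label{eq:dim}
\dim\pi^{K(m)}=c_\reg(\pi)\,B_m+b(\pi)\,P_m+c_{\min}(\pi)\,M_m+c_0(\pi),
\end{equation}
with the coefficients of Table~\ref{tab}. For tempered $\pi$ the complete expansion \eqref{eq:LCE} is given by Theorem~\ref{thm:sub} together with the following.\footnote{Murnaghan \cite{Murnaghan} computed expansions for certain tame cuspidal representations of $\GSp(4)$, and Hales \cite{HalesGSp4} the Shalika germs. For depth zero and large $p$ see Barbasch and Moy \cite{BM}. Part ii) combines known results and is included for completeness.}

i) If $\phi$ is the sum of the parameters of two discrete series representations $\tau_1,\tau_2$ of $\PGL(2,F)$, then $c_{\min}(\pi)=\pm\frac12d(\tau_1)d(\tau_2)$, with the plus sign exactly for generic $\pi$. Otherwise $c_{\min}(\pi)=0$.

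ii) If $\pi$ belongs to the discrete series and its $L$-packet has $h$ members, then
\[
c_0(\pi)=c(\phi):=\frac{(q+1)^2(q^2+1)}{h\,q^6(q^2+q+1)}\;|\gamma(0,\Ad\phi,\psi)|.
\]
Otherwise $c_0(\pi)=0$.
\end{theorem}

The proof is in Section~\ref{sec:GSp4} and the table is in Section~\ref{sec:table}. By twisting, the theorem covers every irreducible representation of $\GSp(4,F)$ on which $-1$ acts trivially; odd central characters are not treated. For large $p$, formula \eqref{eq:dim} holds as soon as $m$ exceeds the depth of $\pi$, by DeBacker's theorem on the range of \eqref{eq:LCE} \cite{DeBacker}. For small $p$ we give no explicit bound on $m$. For $n>2$ the coefficients below the subregular ones are not determined here.

\section{Preliminaries}

\subsection{The local character expansion}
Identify $\fg=\operatorname{Lie}G$ with its dual by the trace form $\pair{\cdot}{\cdot}$, and write $A^\perp$ for the dual of a lattice $A$. In \eqref{eq:LCE}, $\widehat\mu_\cO$ is the Fourier transform of an invariant measure $\mu_\cO$ on $\cO$, with kernel $\psi(\pair YX)$. Suppose $A$ is small, $\exp A$ is a group, and $\exp X\mapsto\psi(\pair YX)$ is a character of it. Then the multiplicity of this character in $\pi$ is
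\begin{equation}\label{eq:mult}
\sum_\cO c_\cO(\pi)\,\mu_\cO(Y+A^\perp).
\end{equation}
The function $D^{1/2}\widehat\mu_\cO$ is locally bounded, and homogeneous of degree $n^2-\frac12\dim\cO$ under scaling by squares. Around a semisimple element $t$ there is an expansion of $\Theta_\pi(t\exp X)$ of the same kind, indexed by the nilpotent orbits of the centralizer of $t$. See \cite{HC} for these facts.

If a representation is induced from a character of a parabolic subgroup with nilradical $\fn$, its character near the identity is the Fourier transform of the $K$-average of a Haar measure on $\fn$, compare \cite{Howe} and \cite[II.1.3]{MW}.

\subsection{The group \texorpdfstring{$\GL(2)$}{GL(2)}}
Theorem~\ref{thm:sub} is modelled on the following facts, due to Casselman \cite{Casselman}, Tunnell \cite{Tunnell} and Saito \cite{Saito}. A discrete series representation $\tau$ of $\GL(2,F)$ has expansion $\widehat\mu_\reg-d(\tau)$, so its invariants of large level $\varpi^m$ have dimension $(q+1)q^{m-1}-d(\tau)$. If $\tau$ has trivial central character and parameter $\phi_\tau$, then for every quadratic field extension $E$
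\begin{equation}\label{eq:GL2}
d(\tau)=\sum_\chi\bigl(a(\phi_\tau\otimes\chi)-2a(\chi)\bigr)=\#\{\Lambda\mid\varepsilon_\Lambda(\phi_\tau)=-1\}.
\end{equation}

\subsection{The group \texorpdfstring{$\SO(2n+1)$}{SO(2n+1)}}
Write $G=\SO(V)$, where $V$ is the orthogonal sum of an isotropic ternary space $V_0$ and of hyperbolic planes with standard bases $e_i,e_{-i}$ for $1\leq i\leq n-1$. The cocharacter $\lambda(t)e_{\pm i}=t^{\pm(n-i)}e_{\pm i}$, trivial on $V_0$, defines a grading $\fg=\bigoplus_j\fg_j$. Let $P$, $N$, $\overline P$ be the subgroups with Lie algebras $\fp=\fg_{\geq0}$, $\fn=\fg_{>0}$, $\overline\fp=\fg_{\leq0}$. Denote the map $x\mapsto(v,x)u-(u,x)v$ by $u\wedge v\in\fg$.

Choose an anisotropic $e_0\in V_0$ and let $W$ be its orthogonal complement in $V_0$. Then $T=\SO(W)$ is isomorphic to $E^\times/F^\times$ for a quadratic \'etale algebra $E$. The element
\[
f=\sum_{i=1}^{n-2}e_{i+1}\wedge e_{-i}+e_0\wedge e_{-(n-1)}\in\fg_{-1}
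\]
is regular nilpotent in $\so(W^\perp)$, and its orbit is $\cO_E$. By Witt's theorem, $E\mapsto\cO_E$ is a bijection onto the orbits of Jordan type $(2n-1,1,1)$. Complete $f$ to an $\mathfrak{sl}_2$-triple in $\so(W^\perp)$ with $f^+\in\fg_1$. The centralizers of $f$ and $f^+$ are
\[
\fz=\ft\oplus\fz_1\oplus\fw,\qquad\fz^+=\ft\oplus\fz_1^+\oplus(W\wedge e_1),
\]
where $\ft=\so(W)$, $\fw=W\wedge e_{-1}$, and $\fz_1,\fz_1^+$ are the centralizers in $\so(W^\perp)$. These two decompositions are termwise dual.

The Slodowy slice $f+\fz^+$ is transversal to $\cO_E$, and $f$ is its only non-regular nilpotent element. Conjugation gives an isomorphism $N\times(f+\fz^+)\to f+\fp$ \cite[Lemma~2.1]{GG}.

\begin{lemma}\label{lem:slice}
Suppose $f+h+z+u\wedge e_1$ is nilpotent, where $h\in\ft$ is small, $z\in\fz_1^+$ and $u\in W$. Then $z=O(|h|^2)$. If $E$ is a field, then also $u=O(|h|^2)$.
\end{lemma}
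\begin{proof}
On $W^\perp$, the matrix of $f+z$ is upper triangular apart from a constant subdiagonal with non-zero entries. Write its characteristic polynomial as $xQ(x^2)$. By Kostant's theorem, the coefficients of $Q$ are coordinates for $z$. Taking the Schur complement of the block $W$ changes only the upper right corner entry, by $\pm x(u,u)/(x^2+\det h)$. So the characteristic polynomial on $V$ is
\[
x\bigl((x^2+\det h)\,Q(x^2)+\kappa\,(u,u)\bigr)
\]
with a constant $\kappa\neq0$. It equals $x^{2n+1}$ only if
\[
Q(x)=\frac{x^n-(-\det h)^n}{x+\det h},\qquad\kappa\,(u,u)=(-\det h)^n.
\]
The first equation gives the bound for $z$. If $W$ is anisotropic, the second gives $u=O(|h|^n)$, and $n\geq2$.
\end{proof}

Define a character of $N$ by $\psi_N(\exp X)=\psi(\pair fX)$. The \emph{Bessel module} $\cB(\pi)$ is the space of $(N,\psi_N)$-coinvariants of $\pi$. It is a smooth $T$-module.

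\begin{lemma}\label{lem:deg}
The Bessel module of $\Ind_P^G1$ is one-dimensional.
\end{lemma}
\begin{proof}
Regard $P\backslash G$ as the set of conjugates $P'$ of $P$, with nilradicals $\fn'$. By \cite[\S6]{BZ}, the $N$-orbit of $P'$ can contribute only if $\psi_N$ is trivial on $N\cap P'$, that is, if $\fn'$ meets $f+\fp$. Elements of $\fn'$ are nilpotent and not regular, so after conjugation by $N$ we have $f\in\fn'$. The isotropic flag of $P'$ then consists of the images of $f^{2n-2},\dots,f^{n}$, so $P'=\overline P$. This orbit is open and free, and it contributes one dimension.
\end{proof}

\begin{lemma}\label{lem:vol}
For large $m$, the mean value of $\widehat\mu_E$ on $\log K(m)$ is $\rho_EP_m$.
\end{lemma}
\begin{proof}
The mean values add up to $P_m$. Since $\sum_E\mu_E$ is the $K$-average of a Haar measure on $\fn$, the share of $E$ is the probability that an element of $\fn\cap\fg(\fo)^\perp$ lies in $\cO_E$.

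Almost every element of $\fn$ is conjugate to its component in $\fg_1\cong F^{n-2}\oplus V_0$. It lies in $\cO_E$ exactly if its $V_0$-component has stabilizer $E^\times/F^\times$ in $\SO(V_0)=\PGL(2,F)$. The Chevalley lattice in the corresponding part of $\fg_{-1}$ is the lattice of integral symmetric $2\times2$ matrices. Its dual is the lattice of integral binary quadratic forms. So we need the probability that such a form has splitting algebra $E$.

Write $\fo_E=\fo+\fo\alpha$. The map sending $x+y\alpha$ to its trace and norm has degree two and Jacobian $|\Delta_Ey|$. Hence the monic polynomials that define the order $\fo+\varpi^k\fo_E$ have measure $\frac12|\Delta_E|(1-q^{-1})q^{-2k}$. A primitive form belonging to this order has $\nu_k$ zeros on the projective line over the residue field. Here $\nu_0=2$ for split $E$, $\nu_0=0$ for the unramified field, and $\nu_k=1$ in all other cases. By $\GL(2,\fo)$-invariance, the leading coefficient is a unit for the fraction $1-\nu_k/(q+1)$ of these forms. The probability is therefore
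\[
\frac{1-q^{-1}}{1-q^{-3}}\sum_{k\geq0}\tfrac12|\Delta_E|(1-q^{-1})\,q^{-2k}\,\frac{q+1}{q+1-\nu_k}=\rho_E.\qedhere
\]
\end{proof}

\subsection{Bessel functionals and zeta integrals}\label{ss:quoted}
The Langlands parameter enters through two known results. The first is the Gross--Prasad conjecture, proved by Waldspurger \cite{W12} and formulated as in \cite{GGP}.

\begin{proposition}\label{prop:GP}
Let $E$ be a field and $\pi$ irreducible and tempered. A character $\Lambda$ of $T$ occurs in $\cB(\pi)$ exactly if $\varepsilon_\Lambda=\eta_\pi$, and then with multiplicity one.
\end{proposition}

For the second, let $E$ be split, so $W=Fw_+\oplus Fw_-$ and $t(y)w_\pm=y^{\pm1}w_\pm$. Let $\sigma\in G$ exchange $w_\pm$ and act by $-1$ on $W^\perp$. It commutes with $f$ and $\lambda$, and it inverts $T$. Denote the weights of $w_+,e_1,\dots,e_{n-1}$ by $\epsilon_0,\dots,\epsilon_{n-1}$, and put $\epsilon_n=0$. Let $U$ be the maximal unipotent subgroup with simple roots $\epsilon_i-\epsilon_{i+1}$ for $0\leq i<n$. Then $U=N'\rtimes U_1$, where $U_1=\{u_1(z)\mid z\in F\}$ is the root group of $\epsilon_0-\epsilon_1$ and $N'$ is generated by the other positive root groups. The formula $\psi(\pair f{\log(\cdot)})$ defines a character of $N'$. Together with $u_1(z)\mapsto\psi(z)$ it gives a generic character of $U$.

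Let $C\subseteq N$ be the abelian group with roots $\epsilon_i-\epsilon_0$ for $1\leq i<n$. If $\pi$ has a Whittaker functional $\ell$, put
\[
k_v(y)=\int_C\ell\bigl(\pi(x\,t(y))v\bigr)\,dx,\qquad Z(s,v,\chi)=\int_{F^\times}k_v(y)\chi(y)|y|^{s-1/2}\,d^\times y.
\]
These are Soudry's integrals for $\SO(2n+1)\times\GL(1)$. Their functional equation \cite{Soudry}, with the identification of its gamma factor \cite{Soudry2,JS}, reads as follows.

\begin{proposition}\label{prop:FE}
For irreducible generic tempered $\pi$, the integrals are rational in $q^{-s}$ and satisfy
\[
Z(1-s,\pi(\sigma)v,\chi^{-1})=c\,q^{ls}\,\gamma(s,\phi\otimes\chi,\psi)\,Z(s,v,\chi).
\]
Here $c\neq0$ does not depend on $s$ or $v$. The integer $l$ accounts for the normalization of the generic character and does not depend on $\pi$ or $\chi$.
\end{proposition}

\section{Proof of Theorem \ref{thm:sub}}\label{sec:sub}
Fix $E$, and let $\pi$ have finite length. We approximate $(N,\psi_N)$ by compact groups as Rodier \cite{Rodier} and M\oe glin--Waldspurger \cite{MW} do; see Varma \cite{Varma} for $p=2$. They treat orbits that are maximal for $\pi$, where the eigenspaces of these groups become stationary. For generic $\pi$ our eigenspaces keep growing, and the task is to identify each of them inside $\cB(\pi)$.

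The form $\omega(X,Y)=\pair f{[X,Y]}$ has radical $\fz$ and vanishes on $\fn$ and on $\overline\fp$. With $\fs=[f^+,\fg]\cap\overline\fp$ we have $\fg=\fn\oplus\fs\oplus\fz$, and $\omega$ pairs $\fn$ with $\fs$ perfectly. Choose a graded lattice
\[
L=L_\fn\oplus L_\fs\oplus L_\fz,\qquad L_\fz=L_\ft\oplus L_{\fz_1}\oplus L_\fw,
\]
with $L_\fs$ dual to $L_\fn$ under $\omega$. If $E$ is a field, take it stable under $T$. If $E$ is split, take it stable under $\sigma$ and also graded by the weights of $T$. For large $r$ define
\[
g_r=\lambda(\varpi^{-2r}),\qquad J_r=g_r\exp(\varpi^rL)g_r^{-1},\qquad T_r=\exp(\varpi^rL_\ft).
\]
Then $J_r=(J_r\cap N)(J_r\cap\overline P)$. As $r$ grows, the first factors increase and exhaust $N$, while the second shrink to the identity. The lattice $L'=\bigoplus_j\varpi^{2j-1}(L\cap\fg_j)$ has the same properties as $L$, and
\[
J_{r-1}=g_r\exp(\varpi^rL')g_r^{-1},\qquad L'_\fn\subseteq L_\fn,\quad L'_\fs\supseteq L_\fs,\quad L'_\fz\supseteq L_\fz.
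\]

Fix $L^0=\varpi^cL\subseteq L\cap L'$ with $\omega(L^0,L+L')\subseteq2\fo$. For $X\in L+L'$ put
\[
R(X)=\psi\bigl(-\varpi^{-r}\pair fX\bigr)\,\pi\bigl(g_r\exp(\varpi^rX)g_r^{-1}\bigr),
\]
and let $\pi[r]$ be the space of vectors fixed by $R(L^0)$. The Campbell--Hausdorff formula gives
\[
\exp(\varpi^rX)\exp(\varpi^rY)=\exp\bigl(\varpi^r(X+Y)\bigr)\exp\bigl(\tfrac12\varpi^{2r}[X,Y]+O(\varpi^{3r})\bigr).
\]
So for large $r$ the operators $R(X)$ preserve $\pi[r]$ and satisfy there
\begin{equation}\label{eq:Heis}
R(X)R(Y)=\psi\bigl(\tfrac12\omega(X,Y)\bigr)R(X+Y).
\end{equation}
Since $\omega(L,L)\subseteq\fo$, the same computation shows that $\psi_r(u\overline p)=\psi_N(u)$ is a character of $J_r$. Its eigenspace $\pi_r$ is the subspace of $\pi[r]$ fixed by $R(L_\fn)$, $R(L_\fs)$ and $R(L_\fz)$. Likewise, $\pi_{r-1}$ is the subspace of $\pi[r]$ fixed by $R(L'_\fn)$, $R(L'_\fs)$ and $R(L'_\fz)$.

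From now on $r$ is sufficiently large in terms of $\pi$. Let $j:\pi\to\cB(\pi)$ be the projection.

\begin{lemma}\label{lem:filt}
The map $j$ is injective on $\pi_r$, and $\cB(\pi)=\bigcup_rj(\pi_r)$. The operators $R(L'_\fz)$ preserve $\pi_r$, and $j$ maps their fixed space onto $j(\pi_{r-1})$.
\end{lemma}
\begin{proof}
Consider the vectors in $\pi[r]$ fixed by $R(L'_\fn)$, $R(L_\fs)$ and $R(L'_\fz)$. By \eqref{eq:Heis} they carry an action of the finite Heisenberg group of the perfect pairing between $L_\fn/L'_\fn$ and $L'_\fs/L_\fs$. By the Stone--von Neumann theorem, averaging over $R(L_\fn)$ maps the $L'_\fs$-fixed vectors isomorphically onto the $L_\fn$-fixed ones. In other words, averaging over $J_r\cap N$ against $\psi_N^{-1}$ maps $\pi_{r-1}$ isomorphically onto the fixed space of $R(L'_\fz)$ in $\pi_r$. This averaging does not change $j$, which proves the last claim.

By iteration, a non-zero $v\in\pi_r$ has non-zero average over every $J_{r'}\cap N$ with $r'\geq r$. Hence $j(v)\neq0$. Finally, any $v\in\pi$ is fixed by $J_r\cap\overline P$ for large $r$, and then its average over $J_r\cap N$ lies in $\pi_r$.
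\end{proof}

\begin{lemma}\label{lem:triv}
The operators $R(L'_{\fz_1})$ are trivial on $\pi[r]$. If $E$ is a field, so are the operators $R(L'_\fw)$.
\end{lemma}
\begin{proof}
Let $v\in\pi[r]$ be an eigenvector of $R(L'_\fz)$. Its eigencharacter is trivial on $L^0\cap\fz$, so it has the form $\psi(\pair S\cdot)$ with $S\in\fz^+$ bounded independently of $r$. Put $A=L^0+L'_\fz$. Since $S$ is orthogonal to $\fn\oplus\fs$, the group $\exp(\varpi^rA)$ acts on $\pi(g_r^{-1})v$ by the character attached to $\varpi^{-2r}(f+\varpi^rS)$. By \eqref{eq:mult}, the set $f+\varpi^r(S+A^\perp)$ contains a nilpotent element.

Write this element as $f+\varpi^r(S_1+S_2)$ with bounded $S_1\in\fz^+$ and $S_2\in[f,\fg]$. Then $S_1$ defines the same character of $L'_\fz$ as $S$. The conjugation map $G\times(f+\fz^+)\to\fg$ is submersive at $(1,f)$, with differential $(X,Y)\mapsto[X,f]+Y$. So our element is conjugate to $f+\varpi^rS_3$, where $S_3\in\fz^+$ and $S_3=S_1+O(\varpi^r)$. By Lemma~\ref{lem:slice}, the $\fz_1^+$-component of $S_3$, and hence of $S_1$, is $O(\varpi^r)$. If $E$ is a field, the same holds for the component in $W\wedge e_1$. For large $r$ such components define trivial characters.
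\end{proof}

The representation $\pi^0=\Ind_B^G1$ is irreducible, tempered and generic, with trivial parameter.

\begin{lemma}\label{lem:coef}
We have $c_E(\pi)=\dim\pi_r-c_\reg(\pi)\dim\pi^0_r$.
\end{lemma}
\begin{proof}
The dimension of $\pi_r$ is the mean value on $\varpi^rL$ of $\Theta_\pi(\exp X)$ divided by $\psi_r(g_r\exp(X)g_r^{-1})$. The latter function transforms under translation by $\varpi^rL^0$ through the character attached to $\varpi^{-2r}f$. So an orbit can contribute only if it meets $\varpi^{-2r}(f+O(\varpi^r))$. For large $r$ this leaves $\cO_E$ and the regular orbit. Thus
\[
\dim\pi_r=\alpha_r\,c_\reg(\pi)+\beta_r\,c_E(\pi),
\]
with $\alpha_r,\beta_r$ independent of $\pi$. Taking $\pi^0$ gives $\alpha_r=\dim\pi^0_r$. Taking $\Ind_P^G1$ gives $\beta_r=1$, by Lemmas~\ref{lem:deg} and~\ref{lem:filt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub} ii)]
We claim that $j(\pi_r)=\cB(\pi)^{T_r}$. The left side is contained in the right side. Conversely, write a $T_r$-invariant element as $j(v)$ with $v\in\pi_{r'}$, where $r'\geq r$ is minimal. Suppose $r'>r$. The group $T_{r'-1}$ preserves $\pi_{r'}$ and fixes $j(v)$, so it fixes $v$ by injectivity. Together with Lemma~\ref{lem:triv}, this shows that $v$ is fixed by all the operators $R(L'_\fz)$ at level $r'$. By Lemma~\ref{lem:filt} this contradicts minimality, and the claim follows.

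Let $m(\pi,\Lambda)$ be the multiplicity of $\Lambda$ in $\cB(\pi)$. Proposition~\ref{prop:GP} gives $m(\pi^0,\Lambda)=1$ for all $\Lambda$. So by Lemma~\ref{lem:coef},
\[
c_E(\pi)=\sum_{\Lambda|_{T_r}=1}\bigl(m(\pi,\Lambda)-c_\reg(\pi)\bigr)
\]
for every large $r$. The non-zero terms all have the same sign, hence are finite in number. Proposition~\ref{prop:GP} identifies them.
\end{proof}

For the rest of this section, $E$ is split and $\pi$ is irreducible and tempered. Now $\fw$ need not act trivially. We will see that its two root lines cut off the support in two Kirillov models of $\cB(\pi)$.\footnote{For $\GSp(4)$, split Bessel modules are studied in this way by R\"osner and Weissauer \cite{RW}.}

\begin{lemma}\label{lem:Kir}
If $\pi$ is not generic, then $\cB(\pi)=0$. If $\pi$ is generic, then $j(v)\mapsto k_v$ is a well-defined injection of $\cB(\pi)$ into the functions on $F^\times$ that vanish for large $|y|$. Its image contains $C_c^\infty(F^\times)$ with finite codimension, and $Z(s,v,\chi)$ converges for unitary $\chi$ and $\operatorname{Re}s>0$.
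\end{lemma}
\begin{proof}
Let $\cB'$ be the twisted coinvariants of $\pi$ under $N'$, and write $[v]$ for the class of $v$. Exchange the root $\epsilon_i-\epsilon_0$ of $N$ for the root $\epsilon_0-\epsilon_{i+1}$ of $N'$, successively for $i=n-1,\dots,1$. At each step the two roots have sum $\epsilon_i-\epsilon_{i+1}$, on which the character is non-trivial. The root exchange lemma \cite[Lemma~2.2]{GRS} gives an isomorphism
\[
\Phi:\cB(\pi)\to\cB',\qquad j(v)\mapsto\int_C[\pi(x)v]\,dx,
\]
where the integrand has compact support. It satisfies $\Phi\circ t(y)=|y|^{1-n}\,t(y)\circ\Phi$.

The space $\cB'$ is a module over the affine group $T\ltimes U_1$. By \cite[\S5]{BZ}, the kernel of $\cB'\to\cB'_{U_1}$ is zero for non-generic $\pi$. For generic $\pi$, the functional $\ell$ identifies this kernel with $C_c^\infty(F^\times)$. The quotient $\cB'_{U_1}$ is the space of Whittaker coinvariants of the Jacquet module along the stabilizer of $Fw_+$, so it is finite-dimensional. Since $\pi$ is tempered, the generalized eigencharacters of $t(y)$ on it have absolute value $|y|^{e}$ with $e\geq n-\frac12$. On the corresponding quotient of $\cB(\pi)$ the exponents are therefore at least $\frac12$. This gives the convergence and the description of the image.

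Let $\mathcal K$ be the kernel of $j(v)\mapsto k_v$, or all of $\cB(\pi)$ if $\pi$ is not generic. It embeds into the finite-dimensional quotient just considered, so its exponents are at least $\frac12$. A non-zero function that vanishes for large $|y|$ is not $T$-finite. Hence $\mathcal K$ is the space of all $T$-finite vectors, and it is stable under $\sigma$. Since $\sigma$ inverts $T$, the exponents are also at most $-\frac12$. So $\mathcal K=0$.
\end{proof}

Let $\pi$ be generic. Write $J_r\cap U_1=u_1(\varpi^{b_r}\fo)$. Since $U_1$ has degree $1-n$, the number $b_r-(2n-1)r$ is constant.

\begin{proposition}\label{prop:split}
The space $j(\pi_r)$ consists of the $T_r$-invariant elements $j(v)$ of $\cB(\pi)$ for which $k_v$ and $k_{\pi(\sigma)v}$ are both supported in $\varpi^{-b_r}\fo$.
\end{proposition}
\begin{proof}
We first show that for $v\in\pi_r$
\begin{equation}\label{eq:Howe}
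\Phi(j(v))=\vol(J_r\cap C)\,[v].
\end{equation}
The argument is the one used for Howe vectors in \cite{Baruch}. Write $x\in C$ as $\exp\sum_iX_i$, with $X_i$ in the root space of $\epsilon_i-\epsilon_0$. Suppose $x\notin J_r$, and let $i$ be maximal with $\exp X_i\notin J_r$. Since $J_r\cap C$ fixes $v$, we may assume $X_k=0$ for $k>i$. By the duality of $L_\fn$ and $L_\fs$, there is $Y$ in the root space of $\epsilon_0-\epsilon_{i+1}$ with $\exp Y\in J_r\cap\overline P$ and $\psi(\omega(X_i,Y))\neq1$. Now $\Ad(x)Y=Y+\sum_{k\leq i}[X_k,Y]$ lies in the Lie algebra of $N'$. Its exponential fixes $\pi(x)v$, but the character of $N'$ takes the value $\psi(\omega(X_i,Y))$ on it. So $[\pi(x)v]=0$, which proves \eqref{eq:Howe}.

The group $J_{r-1}\cap U_1$ lies in $\exp\fw$, so it preserves $\pi_r$. By \eqref{eq:Howe}, an element $u_1(z)$ of it multiplies $k_v(y)$ by $\psi(yz)$. As $J_r\cap U_1$ fixes $v$, the function $k_v$ is supported in $\varpi^{-b_r}\fo$. Since $\sigma$ preserves $\pi_r$, we obtain one inclusion.

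For the other, write an element satisfying the conditions as $j(v)$ with $v\in\pi_{r'}$, where $r'\geq r$ is minimal, and suppose $r'>r$. The map $v\mapsto k_v$ is injective on $\pi_{r'}$ by Lemmas~\ref{lem:filt} and~\ref{lem:Kir}. So the two support conditions show that $v$ is fixed by $J_{r'-1}\cap U_1$ and by its conjugate under $\sigma$. These groups account for $L'_\fw$. As before, $v$ is fixed by $T_{r'-1}$, and Lemma~\ref{lem:triv} covers $\fz_1$. By Lemma~\ref{lem:filt} this contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub} i)]
For non-generic $\pi$ the claim follows from Lemmas~\ref{lem:filt}, \ref{lem:coef} and~\ref{lem:Kir}. Let $\pi$ be generic, let $\chi$ be a unitary character of $F^\times$, and put $z=q^{-s}$. Let $\cB_\chi\subseteq\cB(\pi)$ be the subspace on which $t(\fo^\times)$ acts by $\chi^{-1}$. By Lemma~\ref{lem:Kir}, the zeta integral is an isomorphism
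\[
\cB_\chi\longrightarrow L_\chi(s)\,\CC[z^{\pm1}],
\]
where $L_\chi^{-1}$ is a polynomial in $z$ with constant term one and without zeros for $\operatorname{Re}s>0$.

Since $\sigma$ exchanges $\cB_\chi$ and $\cB_{\chi^{-1}}$, Proposition~\ref{prop:FE} shows that $\gamma(s,\phi\otimes\chi,\psi)$ is a monomial times $L_{\chi^{-1}}(1-s)/L_\chi(s)$. The factors $L(s,\phi\otimes\chi^{\pm1})$ also have no poles for $\operatorname{Re}s>0$. Comparing zeros gives $L_\chi(s)=L(s,\phi\otimes\chi)$. Hence the Laurent polynomial $p_v=Z(s,v,\chi)/L_\chi(s)$ satisfies
\[
Z(1-s,\pi(\sigma)v,\chi^{-1})/L_{\chi^{-1}}(1-s)=c'\,z^{a(\phi\otimes\chi)-l}\,p_v(z),\qquad c'\neq0.
\]
The support conditions of Proposition~\ref{prop:split} now say that all exponents in $p_v$ lie between $-b_r$ and $b_r+l-a(\phi\otimes\chi)$.

If $\chi$ is trivial on $T_r$, then $a(\phi\otimes\chi)\leq2nr+O(1)$, while $2b_r=(4n-2)r+O(1)$. Since $n\geq2$, this range is not empty, and
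\begin{equation}\label{eq:chi}
\dim\bigl(j(\pi_r)\cap\cB_\chi\bigr)=2b_r+l+1-a(\phi\otimes\chi).
\end{equation}
Sum over $\chi|_{\fo^\times}$ and subtract the same sum for $\pi^0$, whose twisted conductors are $2n\,a(\chi)$. Lemma~\ref{lem:coef} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub} iii)]
Put $t=t(y)$ and take $r$ so large that $t\notin T_r$. Orthogonality of characters gives
\[
\sum_{\chi|_{T_r}=1}\chi(y)=0,\qquad\sum_{\chi|_{T_r}=1}a(\chi)\chi(y)=-|1-y|^{-1}.
\]
Since $\delta(\chi)=\delta(\chi^{-1})$, formula \eqref{eq:chi} yields
\begin{equation}\label{eq:trace}
\tr(t\mid\pi_r)=2n\,|1-y|^{-1}+\sum_\chi\delta(\chi)\chi(y).
\end{equation}

This trace is also the mean value of $\Theta_\pi(tk)\psi_r(g_rkg_r^{-1})^{-1}$ over $k\in\exp(\varpi^rL)$. Write $\fg=\fg_t\oplus\mathfrak q$, where $\fg_t=\ft\oplus\so(W^\perp)$ is the centralizer of $t$ and $\mathfrak q$ is its orthogonal complement. Near $t$ use the coordinates $\exp(Y)\,t\exp(X)\exp(-Y)$ with $X\in\fg_t$ and $Y\in\mathfrak q$. On the domain of integration both are $O(\varpi^r)$. Integrating over $Y$ gives
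\[
\tr(t\mid\pi_r)=\int_{\fg_t}\Theta_\pi(t\exp X)\,\varphi_r(X)\,dX,
\]
with $\varphi_r$ independent of $\pi$. By the Campbell--Hausdorff formula there is a constant $c_1$ with $\varphi_r(X+X')=\psi(-\varpi^{-2r}\pair f{X'})\varphi_r(X)$ for $X'\in\varpi^{r+c_1}L\cap\fg_t$.

The element $f$ lies in the unique regular nilpotent orbit of $\fg_t$. As in Lemma~\ref{lem:coef}, only this orbit contributes from the expansion at $t$. So the trace is a fixed multiple of the regular coefficient at $t$. By homogeneity, the limit of $D^{1/2}\Theta_\pi$ in the theorem is a fixed multiple of the same coefficient. The ratio is read off from $\pi^0$: its trace is $2n|1-y|^{-1}$ by \eqref{eq:trace}, and its limit is the order $2^nn!$ of the Weyl group.
\end{proof}

\section{Proof of Theorem \ref{thm:GSp4}}\label{sec:GSp4}
Let $n=2$, so $B_m=(q+1)^2(q^2+1)q^{4m-4}$ and $P_m=(q+1)(q^2+1)q^{3m-3}$. Formula \eqref{eq:dim} follows from \eqref{eq:LCE} and Lemma~\ref{lem:vol}, and it remains to find the coefficients. The names of the representation types are those of Roberts and Schmidt \cite{RS}.

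Both maximal parabolic subgroups have $P_m$ double cosets with $K(m)$. So for a representation induced from a character, or from a discrete series representation $\tau$ of the factor $\GL(2,F)$, the invariants have dimension
\begin{equation}\label{eq:ind}
P_m\qquad\text{or}\qquad B_m-d(\tau)P_m,
\end{equation}
respectively. In particular $c_{\min}=c_0=0$ for these representations.

\begin{lemma}\label{lem:VI}
We have $c_{\min}=\frac12$ for types VIa and VId, and $c_{\min}=-\frac12$ for types VIb and VIc.
\end{lemma}
\begin{proof}
By \cite[(2.11)]{RS}, the sums $\mathrm{VIa}+\mathrm{VIb}$, $\mathrm{VIb}+\mathrm{VId}$ and $\mathrm{VIc}+\mathrm{VId}$ are induced. It therefore suffices to show that $c_{\min}(\mathrm{VId})-c_{\min}(\mathrm{VIc})=1$. After a twist, $\mathrm{VIc}\oplus\mathrm{VId}$ is the space of smooth functions $\varphi$ on $F^4\setminus\{0\}$ with $\varphi(tx)=|t|^{-2}\varphi(x)$, and VId is the spherical summand.

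The Fourier transform $\mathcal F$ with respect to the symplectic form $J$ is an intertwining involution of this space. It fixes the spherical vector $\sum_kq^{2k}\mathbf 1_{\varpi^k\fo^4}$. The $K(m)$-invariants have the basis
\[
\varphi_y=\sum_{k\in\mathbb Z}q^{2k}\mathbf 1_{\varpi^k\Omega_y},\qquad\Omega_y=\fo^\times y+\varpi^m\fo^4,\qquad y\in\mathbb P^3(\fo/\varpi^m).
\]
For $x\in\Omega_y$, the value $J(x,y)$ is uniformly distributed in $\varpi^m\fo$. So the diagonal entries of $\mathcal F$ are $\mathcal F\varphi_y(y)=\vol(\Omega_y)\sum_{k\geq-m}q^{-2k}$. The sets $\Omega_y$ partition the primitive vectors, hence the trace is
\[
(1-q^{-4})\,\frac{q^{2m}}{1-q^{-2}}=M_m.
\]
In particular $\mathcal F$ is not the identity. It acts by $1$ on VId and by $-1$ on VIc, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GSp4} i)]
We use the following character identities \cite{ChanGan}. The sum of the characters in a tempered $L$-packet is stable. The packet has two members if $\phi$ comes from a pair $\tau_1,\tau_2$ as in the theorem, and one member otherwise. In the first case let $\pi^+$ be the generic member and $\pi^-$ the other. Then $\Theta_{\pi^+}-\Theta_{\pi^-}$ is the endoscopic transfer of $\Theta_{\tau_1\boxtimes\tau_2}$ from $H=\PGL(2,F)^2$.

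On functions multiplied by $D^{1/2}$, the transfer near the identity is
\[
\mathcal T\varphi(X)=\sum_Y\Delta(Y,X)\varphi(Y),
\]
where $Y$ runs over the stable classes matching $X$. The transfer factor $\Delta$ is invariant under simultaneous scaling by squares \cite[\S10]{Hales}, so $\mathcal T$ preserves homogeneous components. In degree two we find
\[
\bigl(c_{\min}(\pi^+)-c_{\min}(\pi^-)\bigr)\,D^{1/2}\widehat\mu_{\min}=d(\tau_1)d(\tau_2)\,\mathcal T(D_H^{1/2}).
\]
For $\tau_1=\tau_2=\St$ the packet is $\{\mathrm{VIa},\mathrm{VIb}\}$. Lemma~\ref{lem:VI} then gives $D^{1/2}\widehat\mu_{\min}=\mathcal T(D_H^{1/2})$. So in general $c_{\min}(\pi^+)-c_{\min}(\pi^-)=d(\tau_1)d(\tau_2)$.

Next we show that $\widehat\mu_{\min}$ is not stable. A regular elliptic $X$ coming from $H$ matches exactly two stable classes, exchanged by the flip of the two factors. The flip is an automorphism of the endoscopic datum, so it multiplies $\Delta$ by a constant sign. This sign is $+1$, since otherwise $\mathcal T(D_H^{1/2})$ would vanish identically. Thus $\mathcal T(D_H^{1/2})(X)=2\Delta(Y,X)D_H(Y)^{1/2}$. This value is non-zero, and it changes sign on the other conjugacy class in the stable class of $X$.

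Homogeneous components of a stable function are stable. So the sum of $c_{\min}$ over any tempered packet is zero, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GSp4} ii)]
For a discrete series representation of a semisimple group, the constant term is $(-1)^{\operatorname{rank}}\deg(\pi)/\deg(\St)$, where $\deg$ is the formal degree. For other tempered representations it is zero \cite{HC,Rogawski,Clozel}. By Gan and Ichino \cite{GI}, $\deg(\pi)$ is proportional to $|\gamma(0,\Ad\phi,\psi)|/h$. For the Steinberg representation, $h=1$ and $\Ad\phi$ is the sum of the irreducible representations of $\SL(2,\CC)$ of dimensions $3$ and $7$. Its gamma factor has absolute value
\[
q^4\,\frac{(1-q^{-1})(1-q^{-3})}{(1-q^{-2})(1-q^{-4})}=\frac{q^6(q^2+q+1)}{(q+1)^2(q^2+1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Table \ref{tab}]
We use the notation of Section~\ref{sec:table}. Types I, II, III, VII and X are induced, so they are given by \eqref{eq:ind} or have dimension $B_m$. For irreducible $\phi$, apply Theorem~\ref{thm:sub} and parts i), ii). For a packet $\{\pi^+,\pi^-\}$, Theorem~\ref{thm:sub} and \eqref{eq:GL2} give
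\[
b(\pi^-)=\beta,\qquad b(\pi^+)=\beta-d(\tau_1)-d(\tau_2),
\]
because the $\rho_E$ of the fields add up to $\frac12$. For $\tau_1=\tau_2$ (types VI and VIII) this yields $\beta=d(\tau_1)/2$. For type Va, the $\tau_i$ are twists of $\St$ that differ by a quadratic character $\xi$. Both signs can then be $-1$ only if $\xi_E=\xi$, and this happens for exactly one $\Lambda$.

The remaining types follow by additivity from \eqref{eq:ind}. Indeed, IVd is one-dimensional, and the sums $\mathrm{IVb}+\mathrm{IVd}$, $\mathrm{IVc}+\mathrm{IVd}$, $\mathrm{Va}+\mathrm{Vb}$, $\mathrm{Va}+\mathrm{Vc}$, $\mathrm{Vb}+\mathrm{Vd}$, $\mathrm{IXa}+\mathrm{IXb}$ and $\mathrm{XIa}+\mathrm{XIb}$ are induced \cite[\S2.2]{RS}.
\end{proof}

\section{Table}\label{sec:table}
In each block of Table~\ref{tab}, $\phi$ denotes the parameter of the discrete series member and $c=c(\phi)$. For types VII to XI, $\tau$ is the inducing cuspidal representation of $\GL(2,F)$ and $d=d(\tau)$. For type V, $\rho=\rho_E$ for the field $E$ attached to the quadratic character $\xi$. For irreducible $\phi$ put
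\[
b_\phi=\tfrac12\sum_\chi\bigl(4a(\chi)-a(\phi\otimes\chi)\bigr)-\sum_{E\text{ field}}\rho_E\,\#\bigl\{\Lambda\mid\varepsilon(\tfrac12,\phi\otimes\Ind\Lambda)=-1\bigr\}.
\]
For $\phi=\phi_{\tau_1}\oplus\phi_{\tau_2}$ put $d_i=d(\tau_i)$ and
\[
\beta=\sum_{E\text{ field}}\rho_E\,\#\bigl\{\Lambda\mid\varepsilon_\Lambda(\phi_{\tau_1})=\varepsilon_\Lambda(\phi_{\tau_2})=-1\bigr\}.
\]

\begin{table}[ht]
\centering
\caption{Coefficients in \eqref{eq:dim} for the irreducible representations of $\PGSp(4,F)$.\label{tab}}
\begin{small}
\begin{tabular}{lcccc}
\toprule
type & $c_\reg$ & $b$ & $c_{\min}$ & $c_0$\\\midrule
I & $1$ & $0$ & $0$ & $0$\\
IIa, IIIa & $1$ & $-1$ & $0$ & $0$\\
IIb, IIIb & $0$ & $1$ & $0$ & $0$\\
VII, X & $1$ & $-d$ & $0$ & $0$\\\midrule
IVa & $1$ & $-2$ & $0$ & $1$\\
IVb, IVc & $0$ & $1$ & $0$ & $-1$\\
IVd & $0$ & $0$ & $0$ & $1$\\\midrule
Va & $1$ & $\rho-2$ & $1/2$ & $c$\\
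Vb, Vc & $0$ & $1-\rho$ & $-1/2$ & $-c$\\
Vd & $0$ & $\rho$ & $1/2$ & $c$\\\midrule
VIa & $1$ & $-3/2$ & $1/2$ & $0$\\
VIb, VIc & $0$ & $1/2$ & $-1/2$ & $0$\\
VId & $0$ & $1/2$ & $1/2$ & $0$\\\midrule
VIIIa & $1$ & $-3d/2$ & $d^2/2$ & $0$\\
VIIIb & $0$ & $d/2$ & $-d^2/2$ & $0$\\\midrule
IXa & $1$ & $b_\phi$ & $0$ & $c$\\
IXb & $0$ & $-d-b_\phi$ & $0$ & $-c$\\\midrule
XIa & $1$ & $\beta-d-1$ & $d/2$ & $c$\\
XIb & $0$ & $1-\beta$ & $-d/2$ & $-c$\\\midrule
cuspidal, $\phi$ irreducible & $1$ & $b_\phi$ & $0$ & $c$\\
cuspidal, $\phi$ reducible, generic & $1$ & $\beta-d_1-d_2$ & $d_1d_2/2$ & $c$\\
cuspidal, non-generic & $0$ & $\beta$ & $-d_1d_2/2$ & $c$\\
\bottomrule
\end{tabular}
\end{small}
\end{table}

Two rows illustrate the comparison with \cite{Roesner}. For type Vd with $\xi$ ramified of conductor exponent $a$, the table gives
\[
\dim\pi^{K(m)}=\frac{q^2+1}{2}\left(\frac{(q+1)q^{3m-1-a}+q^{2a-2}}{q^2+q+1}+q^{2m-2}\right),
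\]
which is $q^2+1$ for $a=m=1$. For type XIb of depth zero we have $d=2$, $\beta=q/(q^2+q+1)$ and $c=(q^2+1)/(q^2+q+1)$, and the value at $m=1$ is $(q-1)(q^2+1)$. Both numbers agree with the dimensions of the hyperspecial parahoric restriction found there.

\end{document}
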